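\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Lie}{Lie}
\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\ov}{\overline}

\begin{document}

\title{The closure order on nilpotent orbits in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

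\begin{abstract}
Let $G$ be a reductive algebraic group over an algebraically closed field of any characteristic. We show that the closure order on the nilpotent orbits in $\Lie(G)$, and on the unipotent classes of $G$, is the inclusion order on the ideals generated by their Joseph polynomials. Thus it depends only on the associated representations of the Weyl group. We deduce that the tangent cone at the identity of a unipotent class closure is the closure of a single nilpotent orbit. This embeds the one poset in the other, and is an isomorphism outside characteristic $2$. Finally we locate the three orbits in types $E_7$ and $E_8$ which it misses. This completes the determination of the Hasse diagrams of nilpotent orbits in all types and all characteristics.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\kk$ of characteristic $p\geq 0$, with nilpotent cone $\cN\subset\g=\Lie(G)$ and unipotent variety $\cU\subset G$. Each of these consists of finitely many $G$-orbits, which are partially ordered by setting $\cO'\leq\cO$ when $\cO'\subseteq\ov{\cO}$. We then say that $\cO'$ is \emph{below} $\cO$ and that $\cO$ is \emph{above} $\cO'$.

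The order on $\cU/G$ has been known in every characteristic since the work of Mizuno and Spaltenstein \cite{Miz80,Spa82a}. In good characteristic a Springer isomorphism carries it over to $\cN/G$. In bad characteristic there is no such map. The order on $\cN/G$ has been found separately for the classical types \cite{Spa82b}, for $G_2$ \cite{Stu71} and for $F_4$ with $p=2$ \cite{Spa84}, but Goodwin, Pengelly, Stewart and Thomas point out in \cite[Section~2.1]{GPST} that it is not known for the exceptional types in general. They compute fragments of it in order to see that their maximal monogamous subvariety is an orbit closure. In this paper we give one description of the closure order which holds for $\cN$ and $\cU$, in all types and characteristics, and use it to settle all the remaining cases.

Fix a maximal torus $T$ with Weyl group $W$, and let $S=\bigoplus_j S_j$ be the symmetric algebra of $X(T)\otimes\Q$. For an orbit $\cO$ of codimension $2d$ in $\cN$ or $\cU$, let $P(\cO)\subseteq S_d$ be the span of its Joseph polynomials; see Section~\ref{ss:joseph}. This is an irreducible $W$-module which occurs once in $S_d$ and in no lower degree, so it is determined as a subspace of $S$ by its character. (It is the Springer representation of $\cO$ with the trivial local system, though we will not use this.) Define the ideal
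\[ I(\cO):=S\cdot P(\cO). \]

\begin{theorem}\label{thm:main}
Let $\cO$ and $\cO'$ be two nilpotent orbits, or two unipotent classes. Then
\[ \cO'\subseteq\ov{\cO}\quad\Longleftrightarrow\quad I(\cO')\subseteq I(\cO). \]
\end{theorem}

The right hand side is a statement about two characters of $W$, in which the field plays no part. This lets us construct a substitute for the Springer isomorphism on the level of orbits.

\begin{theorem}\label{thm:cone}
Let $\cC$ be a unipotent class of $G$. As a set, the tangent cone of $\ov{\cC}$ at the identity is the closure of a single nilpotent orbit $\pi(\cC)$, and $P(\pi(\cC))=P(\cC)$. The map $\pi\colon\cU/G\to\cN/G$ preserves dimension and satisfies
\[ \cC'\leq\cC\quad\Longleftrightarrow\quad\pi(\cC')\leq\pi(\cC). \]
If $p\neq2$, or if $G$ is of type $G_2$ or $E_6$, then $\pi$ is an isomorphism of posets.
\end{theorem}

In view of the results quoted above, this leaves only $E_7$ and $E_8$ in characteristic $2$. Our labels are those of \cite{LS12}.

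\begin{theorem}\label{thm:two}
Let $p=2$ and let $G$ be simple of type $E_7$ or $E_8$. The nilpotent orbits outside the image of $\pi$ are the orbits $\cO$ of Table~\ref{tab:two}. For such an $\cO$ and any nilpotent orbit $\cO'\neq\cO$:
\begin{enumerate}
\item $\cO\leq\cO'$ if and only if $\cO'$ is above $\cO^+$;
\item $\cO'\leq\cO$ if and only if $\cO'$ is above none of the orbits in the last column.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $\cO$ & $\dim\cO$ & $\cO^+$ & minimal orbits outside $\ov{\cO}$\rule{0pt}{12pt}\\
\hline\hline
$E_7$ & $A_6$ & $112$ & $(A_6)_2$ & $D_4$, $(A_5)^{(1)}$\rule{0pt}{12pt}\\
$E_8$ & $A_6$ & $208$ & $(A_6)_2$ & $E_6(a_3)$\\
$E_8$ & $D_7$ & $224$ & $(D_7)_2$ & $E_6(a_1)$\\
\hline
\end{tabular}
\medskip
\caption{Nilpotent orbits outside the image of $\pi$ when $p=2$.\label{tab:two}}
\end{table}

The modules $P(\cO)$ are due to Joseph \cite{Jos84} and Hotta \cite{Hot84} in characteristic $0$, and our use of the Steinberg variety follows \cite{KL80,CG97}. The closest general result to Theorem~\ref{thm:main} is Kato's theorem that, in good characteristic, the homology of a Springer fibre is generated by its top degree \cite{Kat15}. The good characteristic case of Theorem~\ref{thm:main} can be extracted from it. Kato's proof uses the vanishing of odd cohomology; we replace this by an explicit correspondence, in Lemma~\ref{lem:rankone}.

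For the classical types it is known from the combinatorics of bipartitions that the closure order depends only on the Springer representations; see \cite{Spa82b} and \cite[Proposition~3.1]{Xue}. Kato \cite{Kat11} compared Joseph polynomials along a deformation of the symplectic nilpotent cone. For the classical Weyl groups the $I(\cO)$ are among the Specht ideals, whose inclusions are studied in \cite{DMRV23,DG25}.

Apart from the final assertion of Theorem~\ref{thm:cone}, which is a count, Theorems~\ref{thm:main} and~\ref{thm:cone} are deduced uniformly from the two facts (A) and (B) below. In bad characteristic the published proofs of those facts do involve case analysis. The proof of Theorem~\ref{thm:two} is a short calculation by hand in the root lattice modulo $2$.

\begin{remark}
For $F_4$ and $E_7$ with $p=3$, for $E_6$ with $p=2,3$ and for $E_8$ with $p=5$, the Hasse diagram is the one from characteristic $0$; see Proposition~\ref{prop:reduction}. For $E_8$ with $p=3$ it is that of the $71$ unipotent classes. In particular the closure relations needed in \cite[Lemma~2.1]{GPST} can be read from the diagrams in \cite{Spa82a}.
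\end{remark}

\section{Preliminaries}

Fix a Borel subgroup $B=TU$, let $\Phi^+\subset\Phi$ be the set of roots of $U$, and put $\nu=|\Phi^+|$ and $\cB=G/B$. To treat our two cases together we let $(\cX,Y)$ denote either $(\cN,\Lie(U))$ or $(\cU,U)$, and an \emph{orbit} is a $G$-orbit in $\cX$. In both cases $Y$ is an affine space with one coordinate for each positive root, on which $T$ acts diagonally.

\subsection{Orbits and Springer fibres}\label{ss:orbits}

For $x$ in $G$ or $\g$, let $\cB_x\subseteq\cB$ be the variety of Borel subgroups which contain $x$, or whose Lie algebras do. The following hold in all characteristics.
\begin{itemize}
\item[(A)] There are finitely many orbits.
\item[(B)] If $x$ lies in the orbit $\cO$, then every irreducible component of $\cB_x$ has dimension $d(\cO):=\nu-\frac12\dim\cO$.
\end{itemize}
For $\cU$ see \cite{Lus76} and \cite[Chapter~II]{Spa82a}. For $\cN$ the last cases were settled in \cite{HS85}, following \cite{Spa82b,Spa84}.

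For the exceptional types we take the following from \cite[Tables~22.1.1--22.1.5]{LS12}. There is an orbit for each Bala--Carter label $X$, and for a few $X$ and $p$ there is one further orbit, labelled $(X)_p$. In that event $(X)_p$ has the dimension of the complex orbit $X$, and the orbit labelled $X$ is smaller. All other orbits have the same dimension as over $\mathbb C$.

For odd $p$ the further orbits are $(\tilde A_1)_3$ in $G_2$ and $(A_7)_3$ in $E_8$, both in $\cN$ and in $\cU$. For $p=2$ there are none in $G_2$ or $E_6$, and in types $E_7$ and $E_8$ there is a nilpotent orbit $(X)_2$ precisely for
\begin{equation}\label{eq:extra}
E_7\colon\ X=A_3A_2,\ A_6;\qquad E_8\colon\ X=A_3A_2,\ D_4A_2,\ A_6,\ D_5A_2,\ D_7(a_1),\ D_7.
\end{equation}
The list for $\cU$ is obtained by deleting $A_6$ and $D_7$.

\subsection{Joseph polynomials}\label{ss:joseph}

We use the equivariant Chow groups of \cite{EG98}, always with rational coefficients. The algebra $S=A_G^*(\cB)$ acts by Chern classes on the Chow groups of any variety over $\cB$. An irreducible closed subvariety $D\subseteq\cB$ of dimension $j$ gives a linear form
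\[ \textstyle\int_D\colon S_j\to\Q,\qquad f\mapsto\deg(f\cap[D]). \]
This form is non-zero, as one sees from an ample class. It is unchanged if we translate $D$ by $G$ or extend the ground field.

Let $\tX=G\times_BY=\{(b,x)\in\cB\times\cX\mid b\in\cB_x\}$, a smooth variety of dimension $2\nu$, and let $\mu\colon\tX\to\cX$ be the projection. Then $A_G^*(\tX)=A_T^*(Y)=S$. For a closed $G$-stable subset $F\subseteq\cX$, write $J(F)\subseteq S$ for the image of $A^G_*(\mu^{-1}F)$.

Let $x\in\cO$ and $d=d(\cO)$. For a component $C$ of $\cB_x$, let $M_C$ be the closure of $G\cdot(C\times\{x\})$ in $\tX$. It has dimension $2\nu-d$, and its class $\varphi_C\in S_d$ is a \emph{Joseph polynomial} of $\cO$. We define $P(\cO)$ to be the span of the $\varphi_C$. The $M_C$ cover $\mu^{-1}(\cO)$, while (A) and (B) give
\begin{equation}\label{eq:boundary}
\dim\mu^{-1}(\ov{\cO}\setminus\cO)<2\nu-d.
\end{equation}
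So $J(\ov{\cO})$ is zero in degrees less than $d$, and equals $P(\cO)$ in degree $d$.

We have $M_C=G\times_BV$, where $V$ is the closure of a component of $\cO\cap Y$, and all components arise in this way. Thus $\varphi_C$ is the $T$-equivariant class of $V$ in $Y$. Take the flat limit of $V$ under a generic one-parameter group of rescalings of the coordinates. The limit is a non-empty union of coordinate subspaces of codimension $d$, and so
\begin{equation}\label{eq:positive}
\varphi_C=\sum_{\Sigma}m_\Sigma\prod_{\alpha\in\Sigma}\alpha,\qquad m_\Sigma>0,
\end{equation}
where $\Sigma\subseteq\Phi^+$ runs through the sets of coordinates defining these subspaces. In particular $\varphi_C\neq0$.

\subsection{The Steinberg variety}

Let $Z=\tX\times_{\cX}\tX$, with points $(b_1,b_2,x)$. Let $q\colon Z\to\tX$ and $r\colon Z\to\cB$ send such a point to $(b_1,x)$ and to $b_2$. A class $c\in A^G_*(Z)$ defines an operator on $S$ by
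\[ c\star f=q_*(r^*f\cap c). \]
We write $S\rtimes W$ for the algebra of operators $\sum_wa_ww$ with $a_w\in S$. The next lemma is standard over $\mathbb C$, and we include a proof which does not depend on $p$.

\begin{lemma}\label{lem:operators}
Each $J(F)$ is $W$-stable, and each operator $f\mapsto c\star f$ lies in $S\rtimes W$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root, with minimal parabolic subgroup $P_\alpha$. The coordinate of $Y$ indexed by $\alpha$ is a $B$-semi-invariant, and its zero scheme $Y_\alpha$ is $P_\alpha$-stable. Given a proper $G$-morphism $M\to\cX$, let $M_Y$ and $M_\alpha$ be the preimages of $Y$ and $Y_\alpha$, so that $\tX\times_{\cX}M=G\times_BM_Y$. Let $\rho\colon G\times_BM_\alpha\to G\times_{P_\alpha}M_\alpha$ be the natural $\mathbb P^1$-bundle.

Define an operator $\tau$ of degree $0$ on $A^G_*(G\times_BM_Y)$ as follows: apply the Gysin map for the divisor $Y_\alpha\subset Y$, then $\rho^*\rho_*$, and then push forward to $G\times_BM_Y$. Each step commutes with proper push-forward in $M$, and with the Chern classes of equivariant line bundles on $M$. When $M=\cX$ the three steps are the identity of $S$, the divided difference $\pm(1-s_\alpha)/\alpha$, and multiplication by $\alpha$. So in this case $\tau=\pm(1-s_\alpha)$. Taking $M=F$ now shows that $J(F)$ is $W$-stable.

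Taking $M=\tX$ gives $(\tau c)\star f=\pm(1-s_\alpha)(c\star f)$. The diagonal of $Z$ acts as the identity. Hence the operators coming from $A^G_{2\nu}(Z)$ include $\Q W$, which has dimension $|W|$.

On the other hand, the relative position of $b_1$ and $b_2$ divides $Z$ into the strata $Z_w=G\times_{B\cap{}^wB}(Y\cap{}^wY)$ for $w\in W$. Each has dimension $2\nu$, and $A^G_*(Z_w)=S\cdot[Z_w]$, where $S$ acts through $b_1$. Therefore the $|W|$ classes $[\ov{Z_w}]$ generate $A^G_*(Z)$ over $S$ and span $A^G_{2\nu}(Z)$. By dimension their operators lie in $\Q W$, and the projection formula finishes the proof.
\end{proof}

\section{Cycles in Springer fibres}

Our main tool says that a polynomial which is non-zero on some cycle in $\cB_x$, of any dimension, generates the Joseph polynomials of $G\cdot x$ under $S\rtimes W$.

\begin{lemma}\label{lem:rankone}
Let $x\in\cO$, let $C$ be a component of $\cB_x$, and let $D\subseteq\cB_x$ be an irreducible closed subvariety of dimension $j$. There is $a\in S\rtimes W$, homogeneous of degree $d(\cO)-j$, such that $a(S)\subseteq J(\ov{\cO})$ and
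\[ \textstyle a(f)=\left(\int_Df\right)\varphi_C\qquad\text{for all }f\in S_j. \]
\end{lemma}

\begin{proof}
Put $d=d(\cO)$. Let $H=C_G(x)^\circ$, with its reduced structure, and let $H'$ be a Borel subgroup of $H$. The closure of the $H'$-orbit of $D$ in the Hilbert scheme of $\cB_x$ contains a fixed point. So $\int_D$ is a linear combination of forms $\int_{D'}$ with $D'\subseteq\cB_x$ stable under $H'$, and we may assume that $D$ itself is $H'$-stable. Note that $C$ is $H$-stable.

Write $Z_{\cO}$ and $Z_{\ov{\cO}}$ for the preimages of $\cO$ and $\ov{\cO}$ in $Z$. Consider
\[ M=G\times_{H'}(C\times D)\longrightarrow Z_{\cO},\qquad[g,b_1,b_2]\mapsto(gb_1,gb_2,g\cdot x). \]
This map is proper, because $G/H'\to G/H$ is proper and $G/H\to\cO$ is finite. Let $n=\dim H/H'$. Choose a character of $H'$ whose line bundle on $H/H'$ is ample, and let $\eta$ be the first Chern class of the corresponding $G$-equivariant line bundle on $M$. Push $\eta^n\cap[M]$ forward to $Z_{\cO}$. Restriction to an open subset is surjective on Chow groups, so the result extends to a class $c$ on $Z_{\ov{\cO}}$, of dimension $2\nu-d+j$. By Lemma~\ref{lem:operators} the operator of $c$ lies in $S\rtimes W$. It has degree $d-j$ and takes values in $J(\ov{\cO})$.

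Now let $f\in S_j$. The map $M\to\mu^{-1}(\cO)$ induced by $q$ factors through $M'=G\times_HC$, and the fibres of $M\to M'$ are copies of $H\times_{H'}D$, of dimension $n+j$. So the push-forward of $(r^*f)\eta^n\cap[M]$ to $M'$ is $[M']$ multiplied by the degree of $(r^*f)\eta^n$ on a fibre. As $\eta^n$ is a positive multiple of the class of a point of $H/H'$, this degree is a fixed positive multiple of $\int_Df$.

The map $M'\to\mu^{-1}(\cO)$ is finite, with image dense in $M_C$. Hence there is $m>0$, independent of $f$, such that the classes $q_*(r^*f\cap c)$ and $m(\int_Df)[M_C]$ in $A^G_{2\nu-d}(\mu^{-1}\ov{\cO})$ agree on $\mu^{-1}(\cO)$. By \eqref{eq:boundary} they are equal. We take $a$ to be the operator of $c/m$.
\end{proof}

Any failure of the centraliser of $x$ to be smooth affects only the constant $m$. This is why bad primes cause no difficulty. As a first consequence we obtain the theorem of Joseph and Hotta in every characteristic.

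\begin{prop}\label{prop:irreducible}
Let $x\in\cO$ and $d=d(\cO)$. Then $P(\cO)$ is an irreducible $W$-module, which occurs once in $S_d$ and not in $S_j$ for $j<d$. For any component $C$ of $\cB_x$, it is the unique irreducible submodule of $S_d$ on which $\int_C$ is non-zero.
\end{prop}

\begin{proof}
Let $0\neq\varphi\in P(\cO)$. By Lemma~\ref{lem:rankone} and linearity, there is $a\in\Q W$ with $a(S)\subseteq J(\ov{\cO})$ which acts on $S_d$ as $f\mapsto(\int_Cf)\varphi$. An element of $\Q W$ which has rank one on a module is zero on all isotypic components but one, and that component $E$ is irreducible. Here $E$ is the only isotypic component on which $\int_C$ is non-zero, so it does not depend on $\varphi$; and it contains $\varphi$. As $P(\cO)$ is $W$-stable by Lemma~\ref{lem:operators}, we get $P(\cO)=E$. Finally, $a$ is non-zero on $E$ but annihilates $S_j$ for $j<d$.
\end{proof}

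Let $R$ be a discrete valuation ring with residue field $\kk$ and field of fractions $K$. Regard $G$ and $\cB$ as the special fibres of a split reductive $R$-group and its flag scheme, and let $y$ be a $K$-point of this group or of its Lie algebra. We say that $y$ \emph{degenerates} to $x\in\cX$ if the special fibre of the closure of $\cB_y$ is contained in $\cB_x$ as a set. This is so if $y$ is an $R$-point which reduces to $x$.

\begin{lemma}\label{lem:degenerate}
Suppose that $y$ degenerates to $x\in\cO$, and let $D$ be an irreducible closed subvariety of $\cB_y$ over $\ov K$.
\begin{enumerate}
\item The form $\int_D$ is a linear combination of forms $\int_{D'}$ with $D'\subseteq\cB_x$ and $\dim D'=\dim D$.
\item If $\dim D=d(\cO)$, then $P(\cO)$ is the unique irreducible submodule of $S_{d(\cO)}$ on which $\int_D$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois conjugates of $D$ all give the same form, so the image of $D$ in $\cB_K$ gives a positive multiple of $\int_D$. The closure of this image is flat and projective over $R$, and intersection numbers of line bundles are the same on its two fibres. This proves (i). Part (ii) follows from Proposition~\ref{prop:irreducible}, since $\int_D\neq0$.
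\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cone}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\cO'$. We show that each side is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] There is a subvariety $D\subseteq\cB_x$ of dimension $d(\cO)$ such that $\int_D$ is non-zero on $P(\cO)$.
\end{itemize}

Suppose $x\in\ov{\cO}$. Normalising a curve in $\ov{\cO}$ which passes through $x$ and meets $\cO$, we find a point $y\in\cO(K)$ which degenerates to $x$. By Proposition~\ref{prop:irreducible}, a component of $\cB_y$ gives a form which is non-zero on $P(\cO)$. So $(*)$ follows from Lemma~\ref{lem:degenerate}(i).

Suppose $x\notin\ov{\cO}$. Then $\cB_x\times\{x\}$ lies in the smooth open set $\Omega=\tX\setminus\mu^{-1}(\ov{\cO})$. The elements of $P(\cO)$ are represented by cycles disjoint from $\Omega$, so they vanish in the Chow ring of $\Omega$. Hence they act as zero on the Chow groups of $\cB_x$, and $(*)$ fails.

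If $(*)$ holds, then Lemma~\ref{lem:rankone} applied to $\cO'$ shows that every Joseph polynomial of $\cO'$ lies in $(S\rtimes W)P(\cO)=I(\cO)$. So $I(\cO')\subseteq I(\cO)$.

Conversely, suppose that $I(\cO')\subseteq I(\cO)$, and let $C$ be a component of $\cB_x$. As $\int_C$ is non-zero on $P(\cO')$, there are homogeneous $f\in S$ and $\varphi\in P(\cO)$ with $\int_Cf\varphi\neq0$. The class $f\cap[C]$ is represented by a cycle of dimension $d(\cO)$ on $C$, and one of its components satisfies $(*)$.
\end{proof}

In particular, an orbit in $\cX$ is determined by its module $P(\cO)$.

\begin{example}
Let $G$ be of type $G_2$ and $p=3$. There are six nilpotent orbits, so all six irreducible $W$-modules occur. Identify the real reflection representation with $\mathbb C$, with a suitable coordinate $z$. After extending scalars the six ideals are
\[ (1)\ \supset\ (z,\bar z)\ \supset\ (z^2,\bar z^2)\ \supset\ (z^3+\bar z^3),\ (z^3-\bar z^3)\ \supset\ (z^6-\bar z^6), \]
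and the two generated by cubics are incomparable. We recover \cite[Figure~1]{GPST}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We may assume that $\cC\neq\{1\}$. The tangent cone $\Gamma\subseteq\g$ is closed, $G$-stable and of pure dimension $\dim\cC$. Embed $G$ in a general linear group and let $0\neq x\in\Gamma$. In the blow-up of $\ov{\cC}$ at $1$, choose a curve which passes through the point $[x]$ and meets $\cC$. With $R=\kk[[t]]$, and after rescaling $t$, this gives $y\in\cC(K)$ of the form
\[ y=1+t^mx+O(t^{m+1}),\qquad m\geq1. \]
The matrix $y-1$ is nilpotent, and hence so is $x$. Thus $\Gamma\subseteq\cN$.

We claim that $y$ degenerates to $x$. A point in the special fibre of the closure of $\cB_y$ has the form $\bar gB$, where $\bar g$ is the reduction of some $g\in G(R')$ with $g^{-1}yg\in B(R')$, and $(R',\mathfrak m)$ is a discrete valuation ring dominating $R$. Modulo $t^m\mathfrak m$ we have $g^{-1}yg=1+t^m\bar g^{-1}x\bar g$. So $\bar g^{-1}x\bar g$ is tangent to $B$, as claimed.

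By (A), each component of $\Gamma$ is the closure of an orbit $\cO$ with $d(\cO)=d(\cC)$. Take $x\in\cO$ above, and let $D$ be a component of $\cB_y$. Then $\int_D$ is non-zero on $P(\cC)$ by Proposition~\ref{prop:irreducible}, so Lemma~\ref{lem:degenerate}(ii) gives $P(\cO)=P(\cC)$. This determines $\cO$, so $\Gamma$ is irreducible. The statement about the orders follows from Theorem~\ref{thm:main}, applied to $\cU$ and to $\cN$.

In the cases listed, the sets $\cU/G$ and $\cN/G$ have the same size. This is Springer's theorem in good characteristic, and is recorded in Section~\ref{ss:orbits} for the remaining simple factors. So the injection $\pi$ is a bijection.
\end{proof}

The same method compares different characteristics. Let $p>0$ and let $\cO_0$ be a nilpotent orbit of the complex group with the root datum of $G$. Its weighted Dynkin diagram defines a parabolic subgroup $Q$ and a $Q$-stable subvariety $Y_{\geq2}\subseteq Y$, formed from the roots of weight at least $2$. The set $G\cdot Y_{\geq2}$ is closed and irreducible. We call its dense orbit the \emph{reduction} of $\cO_0$ in $\cX$. For $\cU$, the statement about the order below is \cite[Th\'eor\`eme~III.5.2]{Spa82a}.

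\begin{prop}\label{prop:reduction}
The reduction $\cO$ of $\cO_0$ satisfies $P(\cO)=P(\cO_0)$. Hence reduction preserves dimension and is an isomorphism of posets onto its image, and $\pi$ takes the reduction in $\cU$ to the reduction in $\cN$.
\end{prop}

\begin{proof}
Let $R$ be the ring of Witt vectors of $\kk$. Over $R$, the image of the proper map from $G\times_QY_{\geq2}$ to $\g$ or $G$ is closed and irreducible, so its two fibres have the same dimension. The special fibre is $\ov{\cO}$, and the geometric generic fibre is the closure of $\cO_0$ or $\exp\cO_0$, taken over $\ov K$. Lift a point $x\in\cO\cap Y_{\geq2}$ to $y\in Y_{\geq2}(R)$. By semicontinuity the orbit of $y$ has dimension at least $\dim\cO$, so it is dense in the generic fibre. Exponentiation does not change Springer fibres, so Lemma~\ref{lem:degenerate}(ii) gives $P(\cO)=P(\cO_0)$. The rest follows from Theorems~\ref{thm:main} and~\ref{thm:cone}.
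\end{proof}

If $G$ is exceptional and $\cO_0$ has label $X$, then the orbits labelled $X$ and $(X)_p$ in \cite{LS12} meet $Y_{\geq2}$ by their construction. By dimension, the reduction of $\cO_0$ is therefore $(X)_p$ if this orbit exists, and $X$ otherwise. In the first case $X$ is below $(X)_p$.

\section{Proof of Theorem \ref{thm:two}}

We need two more general results. The first is a practical form of Theorem~\ref{thm:main}. Regard $S$ as the algebra of polynomial functions on the rational cocharacter space of $T$. For a Levi subgroup $L\supseteq T$, let $\z_L$ be the subspace on which its roots $\Phi_L$ vanish, and let $\cX_L$ be its nilpotent cone or unipotent variety.

\begin{lemma}\label{lem:levi}
Let $\cO$ be an orbit.
\begin{enumerate}
\item If $\ov{\cO}$ contains an $L$-orbit of codimension $2e$ in $\cX_L$, then some element of $P(\cO)$ vanishes to order at most $e$ along $\z_L$.
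\item We have $\cX_L\subseteq\ov{\cO}$ if and only if $P(\cO)$ does not vanish identically on $\z_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P(\cO)$ is $W$-stable we may take $L$ to be standard. Put $Y_L=Y\cap\cX_L$, a coordinate subspace of $Y$.

(i) Let the $L$-orbit be $L\cdot x$. By Theorem~\ref{thm:main} we may assume that $\cO=G\cdot x$. The closure $V_L$ of a component of $L\cdot x\cap Y_L$ has codimension $e$ in $Y_L$, and lies in the closure $V$ of a component of $\cO\cap Y$. The limit of $V$ used in \eqref{eq:positive} contains the limit of $V_L$, which again has codimension $e$ in $Y_L$. So some $\Sigma$ in \eqref{eq:positive} has $|\Sigma\cap\Phi_L|\leq e$. Choose $z\in\z_L$ positive on $\Phi^+\setminus\Phi_L$, and $h$ positive on $\Phi^+$. At $z+th$, each term of \eqref{eq:positive} is a polynomial in $t$ with non-negative coefficients, of order $|\Sigma\cap\Phi_L|$ at $t=0$. So the sum has order at most $e$.

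(ii) One direction is (i) with $e=0$. If $\cX_L\not\subseteq\ov{\cO}$, choose $y\in Y_L\setminus\ov{\cO}$. This point is fixed by the torus $Z(L)^\circ$. Restricting the $Z(L)^\circ$-equivariant class of a component of $\ov{\cO\cap Y}$ to $y$ gives zero, and it also gives the restriction of the Joseph polynomial to $\z_L$.
\end{proof}

The second result supplies orbits whose Joseph polynomials we can write down. It uses the associated cone of Borho and Kraft \cite{BK79}.

\begin{lemma}\label{lem:macdonald}
Let $s\in\Lie(T)$ and $\Psi=\{\alpha\in\Phi\mid\mathrm d\alpha(s)=0\}$, and let $\Delta_\Psi$ be the product of the positive roots in $\Psi$. There is a nilpotent orbit $\cO_\Psi$ of dimension $2\nu-|\Psi|$ such that $P(\cO_\Psi)$ is spanned by the $W$-translates of $\Delta_\Psi$.
\end{lemma}

\begin{proof}
For $s=0$ take the zero orbit. Otherwise, $H=C_G(s)^\circ$ is reductive with root system $\Psi$, so the closure $\Gamma$ of $\kk^\times G\cdot s$ has dimension $2\nu-|\Psi|+1$. In a faithful representation, the eigenvalues of an element of $\Gamma$ are those of $s$ multiplied by a common scalar. So $\Gamma\cap\cN$ is the zero set in $\Gamma$ of one coefficient of the characteristic polynomial. It contains $0$, and so by (A) it contains an orbit $\cO_\Psi$ of dimension $2\nu-|\Psi|$.

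A curve in $\Gamma$ gives a point $y$ which degenerates to a point of $\cO_\Psi$, and which is conjugate over $\ov K$ to a non-zero multiple of $s$. Now $\cB_s$ contains the flag variety $D=HB/B$ of $H$. This has dimension $d(\cO_\Psi)$, and $\int_D\Delta_\Psi=\pm|W(\Psi)|\neq0$. By Lemma~\ref{lem:degenerate}(ii), the $W$-equivariant projection of $\Delta_\Psi$ to $P(\cO_\Psi)$ is non-zero. It is anti-invariant under $W(\Psi)$ and has the degree of $\Delta_\Psi$, so it is a multiple of $\Delta_\Psi$. Thus $\Delta_\Psi$ lies in the irreducible module $P(\cO_\Psi)$.
\end{proof}

Combining the two lemmas gives the following tests.
\begin{itemize}
\item[(T1)] If some $W$-translate of $\Psi$ is disjoint from $\Phi_L$, then $\ov{\cO_\Psi}$ contains the nilpotent cone of $L$.
\item[(T2)] If every $W$-translate of $\Psi$ contains more than $e$ positive roots of $L$, then $\ov{\cO_\Psi}$ contains no $L$-orbit of codimension $2e$ in the nilpotent cone of $L$.
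\end{itemize}

From now on $p=2$. A central isogeny induces a homeomorphism of nilpotent cones, so we may take $G$ to be adjoint. Then $\Lie(T)=\operatorname{Hom}(\mathbb Z\Phi,\kk)$, and every $\F_2$-subspace of $\mathbb Z\Phi/2\mathbb Z\Phi$ is the kernel of some $s$. So Lemma~\ref{lem:macdonald} applies to the set $\Psi$ of roots lying over any such subspace. By Proposition~\ref{prop:reduction}, we may read all relations between reductions from the complex Hasse diagrams \cite[pp.~247--250]{Spa82a}. We first prove part (ii) of the theorem.

\subsection{Type $E_7$}

The quotient of $\mathbb Z\Phi/2\mathbb Z\Phi$ by the radical of its bilinear form is a $6$-dimensional symplectic space $V$, whose $63$ non-zero vectors correspond to the positive roots. Let $\Psi$ be the set of roots lying over a Lagrangian subspace $\Lambda$. The group $W$ acts on $V$ as $\mathrm{Sp}_6(2)$, so all choices of $\Lambda$ are conjugate, and $\dim\cO_\Psi=126-14=112$.

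A Levi subsystem $A_6$ identifies $V$ with the space of even subsets of $\{1,\dots,7\}$, its roots being the subsets of size $2$. The simplex code is a Lagrangian subspace whose non-zero elements all have size $4$. So (T1) shows that $A_6$ is below $\cO_\Psi$. The orbit $A_6$ has dimension $112$ by \cite[Table~22.1.2]{LS12}, so it equals $\cO_\Psi$. Its closure contains $(A_5)^{(2)}$, which meets the Levi subalgebra $A_6$.

A Levi subsystem $A_4A_2$ gives a decomposition $V=V_4\perp V_2$. Choose $0\neq u\in V_4$ which is not one of the ten positive roots of $A_4$. Let $\Lambda$ be spanned by $u$ and the graph of an isometric embedding $V_2\to u^\perp\cap V_4$. Then $\Lambda\cap V_4=\langle u\rangle$ and $\Lambda\cap V_2=0$, so $A_4A_2$ is below $A_6$ by (T1).

If $L$ has type $D_4$ or $(A_5)^{(1)}$, then its positive roots are the elements of $N\setminus N^\perp$ for a $4$-dimensional subspace $N\subset V$. Indeed, for $D_4$ the span $N$ has a $2$-dimensional radical, and for $(A_5)^{(1)}$ it is the orthogonal complement of an $A_2$. Every Lagrangian $\Lambda$ satisfies $\dim(\Lambda\cap N)=1+\dim(\Lambda\cap N^\perp)$, and so contains a root of $L$. By (T2), neither $D_4$ nor $(A_5)^{(1)}$ is below $A_6$.

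In the complex diagram, each orbit is above $D_4$ or $(A_5)^{(1)}$, or else below $(A_5)^{(2)}$ or $A_4A_2$. By \eqref{eq:extra} the only other orbit to consider is $A_3A_2$, which is below $A_4A_2$. This proves (ii) for $E_7$.

\subsection{Type $E_8$}

The space $V=\mathbb Z\Phi/2\mathbb Z\Phi$ carries the quadratic form $\kappa(v)=\frac12(v,v)$, and the positive roots correspond to the $120$ vectors with $\kappa(v)=1$. Let $\Lambda$ be a subspace of dimension $3$ or $4$ which is isotropic for the bilinear form, and on which the additive function $\kappa$ is non-zero. Let $\Psi$ be the set of roots lying over $\Lambda^\perp$. Exactly half of the vectors of $\Lambda^\perp$ have $\kappa=1$. So $\dim\cO_\Psi$ is $208$ if $\dim\Lambda=3$, and $224$ if $\dim\Lambda=4$.

A Levi subsystem $E_6$ gives $V=V_6\perp V_2$. The positive roots of $E_6$ are the $36$ vectors of $V_6$ with $\kappa=1$, so that $\sum_{u\in V_6}(-1)^{\kappa(u)}=-8$. Also $\kappa=1$ on $V_2\setminus\{0\}$. Write $v_6$ for the component of $v$ in $V_6$; then $\kappa(v_6)=\kappa(v)+1$ unless $v\in V_6$. Since $\sum_{v\in\Lambda}(-1)^{\kappa(v)}=0$, we find
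\begin{align*}
|\Lambda|\sum_{u\in V_6\cap\Lambda^\perp}(-1)^{\kappa(u)}
&=\sum_{v\in\Lambda}\sum_{u\in V_6}(-1)^{\kappa(u)+(u,v_6)}\\
&=-8\sum_{v\in\Lambda}(-1)^{\kappa(v_6)}
=-16\sum_{v\in\Lambda\cap V_6}(-1)^{\kappa(v)}\ \leq\ 0,
\end{align*}
because the last sum is that of a character. So at least half of the vectors of $V_6\cap\Lambda^\perp$ are roots of $E_6$. This gives at least $4$ positive roots if $\dim\Lambda=3$ and at least $2$ if $\dim\Lambda=4$, and the same holds for every $W$-translate of $\Lambda$. The orbits $E_6(a_3)$ and $E_6(a_1)$ have codimensions $6$ and $2$ in the nilpotent cone of $E_6$. Hence (T2) gives
\begin{equation}\label{eq:excluded}
E_6(a_3)\not\leq\cO_\Psi\ \text{ if }\dim\Lambda=3,\qquad E_6(a_1)\not\leq\cO_\Psi\ \text{ if }\dim\Lambda=4.
\end{equation}

A subsystem $A_8$ identifies $V$ with the space of even subsets of $\{1,\dots,9\}$, with $\kappa$ equal to half the size. The pairs in $\{1,\dots,7\}$ and in $\{1,\dots,8\}$ are the positive roots of Levi subsystems $A_6$ and $A_7$. Let $N$ be the simplex code on $\{1,\dots,7\}$. The dimensions of the orbits $A_6$ and $D_7$ are $208$ and $224$, by \cite[Table~22.1.1]{LS12}.

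\emph{The orbit $A_6$.} Choose a non-zero linear form $\ell$ on $N$ and put $\Lambda=\{v+\ell(v)\{8,9\}\mid v\in N\}$. The first seven coordinates are distinct linear forms on $\Lambda$, so $\Lambda^\perp$ contains no root of $A_6$. By (T1) and dimension, $\cO_\Psi$ is the orbit $A_6$.

In a Levi subalgebra of type $D_7$, the orbits $A_6$ and $D_6(a_2)$ correspond to the bipartitions $(4;3)$ and $(4,1;2)$. So $D_6(a_2)$ is below $A_6$ by \cite{Spa82b}; see \cite[Section~2 and Proposition~3.1]{Xue}. In the complex diagram, each orbit is above $E_6(a_3)$ or below $D_6(a_2)$. Of the other orbits in \eqref{eq:extra}, $A_3A_2$ and $D_4A_2$ are below $D_6(a_2)$, while $D_5A_2$, $D_7(a_1)$ and $D_7$ are above $D_5$ and hence above $E_6(a_3)$. With \eqref{eq:excluded} this proves (ii) for $A_6$.

\emph{The orbit $D_7$.} Put $\Lambda=N+\langle\{8,9\}\rangle=\Lambda^\perp$. The positive roots $\beta_1,\dots,\beta_8$ of $\Psi$ are mutually orthogonal, and their sum is zero in $V$. So $v=\frac12\sum\beta_i$ is a lattice vector with $(v,v)=4$. The roots orthogonal to such a vector form a Levi subsystem $D_7$, and this is disjoint from $\Psi$ because $(v,\beta_i)=1$. By (T1) and dimension, $\cO_\Psi$ is the orbit $D_7$. The only pair in $\Lambda$ is $\{8,9\}$, so (T1) shows that $A_7$ is below $D_7$. So is $D_6$, which meets the Levi subalgebra $D_7$.

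In the complex diagram, each orbit is above $E_6(a_1)$, or else below $A_7$ or $D_6$. Of the other orbits in \eqref{eq:extra}, $D_5A_2$ is below $(D_5A_2)_2$ and hence below $A_7$, and the rest meet the Levi subalgebra $D_7$. With \eqref{eq:excluded} this proves (ii) for $D_7$.

\subsection{Completion of the proof}

Let $\cO$ be an orbit in Table~\ref{tab:two}, so that it is regular in $\Lie(L)$ for a Levi subgroup $L$ of type $X=A_6$ or $D_7$. Let $\cC_L$ be the class of the regular unipotent elements of $L$. There is no unipotent class $(X)_2$, so $\cC_L$ is the reduction of the complex orbit $X$, and $\pi(\cC_L)=\cO^+$.

Let $\cC$ be any unipotent class. As $P(\pi(\cC))=P(\cC)$, we may apply Lemma~\ref{lem:levi}(ii) in both $\cN$ and $\cU$ to obtain
\[ \cO\leq\pi(\cC)\iff P(\cC)|_{\z_L}\neq0\iff\cC_L\leq\cC\iff\cO^+\leq\pi(\cC). \]
This is (i) for $\cO'$ in the image of $\pi$. Since $\dim\cO^+>\dim\cO$, it also shows that $\cO$ is not in that image. By Section~\ref{ss:orbits} the image omits exactly one orbit in $E_7$ and two in $E_8$, so Table~\ref{tab:two} lists them all.

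It remains to check (i) for the two orbits in $E_8$ against each other. By (ii), $D_7$ is above both $A_6$ and $(A_6)_2$, since these have smaller dimension than $E_6(a_1)$. By dimension, $A_6$ is above neither $D_7$ nor $(D_7)_2$. \qed

\end{document}
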